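\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\overline{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\z}{{\bf a}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lra}{\Longrightarrow}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Eff}{\operatorname{\overline{Eff}}}

\newtheoremstyle{slanted}{}{}{\itshape}{}{\scshape}{.}{ }{}
\newtheoremstyle{upright}{}{}{}{}{\scshape}{.}{ }{}
\swapnumbers
\theoremstyle{slanted}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
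\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{upright}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Extremal Chen--Coskun divisors]{Extremal Chen--Coskun divisors on moduli spaces of rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Chen--Coskun divisors $\Lambda_\z$ on $\M_{0,n+2}$, among which Opie found counterexamples to the Castravet--Tevelev conjecture. We give a sufficient condition and a necessary condition for extremality in terms of the subset sums of $\z$, each with an optimal constant. For every $n$ only finitely many $\Lambda_\z$ are extremal, and their number is $2^{n^2+O(n\log n)}$. We also show that the extremality problem for these divisors contains the pseudoeffectivity problem for all divisors on all $\M_{0,d}$, and we obtain a rigid irreducible divisor which is not extremal.
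\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $\M_{0,n}$ be the moduli space of stable rational curves with $n$ marked points, over $\CC$. The complement of the locus $M_{0,n}$ of smooth curves has one component $\delta_I=\delta_{I^c}$ for each partition of the markings into two sets of size at least two. An irreducible divisor $D$ is {\bf extremal} if it spans an extremal ray of the pseudoeffective cone, and {\bf rigid} if $h^0(mD)=1$ for all $m\geq1$. For $n\geq5$ the boundary divisors have both properties, being exceptional for Kapranov's morphisms to $\mathbb P^{n-3}$ \cite{Ka}. Castravet and Tevelev \cite{CT} attached further extremal divisors to irreducible hypertrees, and proposed

\begin{Conjecture}\label{conj}
Every effective class on $\M_{0,n}$ is a non-negative combination of boundary divisors, hypertree divisors, and pull-backs of hypertree divisors by forgetful morphisms.
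\end{Conjecture}

Opie \cite{Op} disproved this using divisors $\Lambda_\z\subset\M_{0,n+2}$, indexed by primitive integer $n$-tuples with sum zero, which come from the divisors of Chen and Coskun \cite{CC} on $\M_{1,n}$. Her main result is that $\Lambda_{(k,1,-1,\dots,-1)}$ is extremal. She also identified $\Lambda_{(1,\dots,1,-1,\dots,-1)}$ with a hypertree divisor, proved that $\Lambda_{(k,1,\dots,1,-1,\dots,-1)}$ is rigid, and found non-extremal members of the family. She left open whether the family gives infinitely many extremal rays for fixed $n$, as it does in genus one, and whether rigidity implies extremality on $\M_{0,n}$ \cite[\S7]{Op}.

Other counterexamples to \ref{conj} were found in \cite{DGJ} and \cite{DSJ}. The cone $\Eff(\M_{0,n})$ was shown to be non-polyhedral for $n\geq10$ in \cite{CLTU} and for $n\geq8$ in \cite{Mu}, and Braun \cite{Br} has constructed infinitely many rigid extremal divisors on $\M_{0,7}$. To our knowledge, however, the only $\Lambda_\z$ known to be extremal are the first two series above and their pull-backs. Here we treat the whole family.

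In \ref{basics}, we describe linear systems on $\M_{0,n+2}$ by Laurent polynomials. In \ref{conditions}, we attach to $\z$ a rank $r(\z)$ and a number $\lambda(\z)$, both computed from its subset sums, and prove that
$$\lambda(\z)>2(r(\z)-1)\ \Lra\ \Lambda_\z\text{ extremal}\ \Lra\ \Lambda_\z\text{ rigid}\ \Lra\ \lambda(\z)>2.$$
This decides extremality in ranks one and two. In particular, \emph{$\Lambda_\z$ is extremal whenever $\z$ is determined up to scale by its zero-sum subsets}, which is the case of rank one. All three of Opie's series are of this kind.

In \ref{counterex}, we show that only finitely many $\Lambda_\z$ are extremal for each $n$, and that their number is $2^{n^2+O(n\log n)}$. All but $2^{O(n)}$ of them are counterexamples to \ref{conj}. We also locate the transition from extremal to non-extremal tuples. If the entries are bounded by $H$, then almost every $\Lambda_\z$ is extremal when $H\leq 2^n/n^5$, and almost none is when $H\geq n2^n$.

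We do not obtain a closed-form criterion in rank three or more, and the last two sections show what such a criterion would entail. In \ref{cones}, we realize every pointed rational polyhedral cone as a cone of the arrangement of subset-sum hyperplanes. In \ref{rex}, we deduce that both bounds on $\lambda(\z)$ are optimal in every rank $r\geq 2$. We then construct, from any divisor $D$ on any $\M_{0,d}$, a tuple $\z$ such that \emph{$\Lambda_\z$ is extremal if and only if $D$ is not pseudoeffective}. The same construction gives a Chen--Coskun divisor which is rigid but not extremal.

\section{Divisors specified by Laurent polynomials}\label{basics}

We use the toric viewpoint of \cite{LM}, \cite{CT2} and \cite{CLTU}. Let $L$ be a lattice and $f=\sum f_ux^u\in\CC[L]$. We write $\supp f=\{u\mid f_u\neq0\}$, and $\mult f$ for the multiplicity of $f$ at the identity of the torus. Expanding in logarithmic coordinates shows that
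\begin{equation}\label{moments}
\mult f\geq k\iff \sum_u f_u\,p(u)=0\text{ for all polynomials $p$ of degree $<k$.}
\end{equation}
For a nonempty rational polytope $Q\subset L_\R$, put
$$\mu(Q)=\sup\Big\{\frac{\mult f}{m}\ \Big|\ m\geq1,\ f\neq0,\ \supp f\subset mQ\Big\}.$$
Call $Q$ {\bf effective} if one of these ratios is at least $1$. We may replace $f$ by a power and multiply it by a monomial. Hence both notions are invariant under rational translations, and $\mu(cQ)=c\mu(Q)$ for rational $c>0$.

\begin{Lemma}\label{usc}
For every $\eta>0$ there is a rational polytope $U$, containing $Q$ in its interior, with $\mu(U)<\mu(Q)+\eta$.
\end{Lemma}

\begin{proof}
Assume that $0$ lies in the relative interior of $Q$, and write $L=L'\oplus\Z^k$, where $L'_\R$ is the span of $Q$. Let $U=(1+\ep)Q\times[-\ep,\ep]^k$ and $\supp f\subset mU$. After multiplying by a monomial in the last $k$ variables $y$, we have $f=\sum f_\alpha\,(y-1)^\alpha$, where $|\alpha|\leq2k\ep m$ and $f_\alpha\in\CC[L']$ is supported in $m(1+\ep)Q$. If $f_\alpha\neq0$, then $\mult f\leq\mult f_\alpha+|\alpha|$. So $\mu(U)\leq(1+\ep)\mu(Q)+2k\ep$.
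\end{proof}

Ambro and Ito \cite{AI} compare $\mu(Q)$ with the first successive minimum of $Q-Q$, up to factors depending on the dimension. We need the following explicit form of the upper bound.

\begin{Lemma}\label{modp}
Let the rational polytope $Q\subset\R^k$ be the unit ball of a norm, and let $\lambda$ be the least norm of a nonzero vector of $\Z^k$. Then $\mu(Q)\leq2k/\lambda$.
\end{Lemma}

\begin{proof}
Let $f\neq0$ be supported in $mQ$. Given a large prime $p$, let $l$ be the largest integer with $2lm<p\lambda$. Nonzero vectors of $p\Z^k$ have norm at least $p\lambda$, so the points of $\supp f^l\subset lmQ$ are distinct modulo $p$. Every function $\mathbb F_p^k\to\mathbb F_p$ is a polynomial of degree at most $k(p-1)$. Hence the integer matrix of values of the monomials of degree at most $k(p-1)$ on $\supp f^l$ has rank $|\supp f^l|$ modulo $p$, and therefore over $\CC$. By \eqref{moments}, $l\mult f\leq k(p-1)$. Letting $p\to\infty$ gives $\mult f\leq 2km/\lambda$.
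\end{proof}

Now fix $n\geq3$, put $N=\{1,\dots,n\}$, and call the last two markings of $X=\M_{0,n+2}$ by the names $0$ and $\infty$. Placing them at these points of $\mathbb P^1$ identifies $M_{0,n+2}$ with the complement of the diagonals in $T=\mathbb G_m^n/\mathbb G_m$. For $u\in\R^n$ and $S\subset N$ let $u(S)=\sum_{i\in S}u_i$. The character lattice of $T$ is
$$L_n=\{u\in\Z^n\mid u(N)=0\}.$$

The boundary divisors of $X$ are $\Delta_S=\delta_{S\cup\{\infty\}}$ for $\emptyset\neq S\subsetneq N$, and $\delta_I$ for $I\subset N$ with $|I|\geq2$. Put $E=\delta_N$ and $T_I=\{x_i=x_j\mid i,j\in I\}\subset T$, so that $T_N$ is the identity. As $\tau\to0$, one approaches $\Delta_S$ transversally by dividing the $x_i$ with $i\in S$ by $\tau$, and $\delta_I$ by setting $x_i=x+\tau y_i$ for $i\in I$. Hence for nonzero $f\in\CC[L_n]$,
\begin{equation}\label{orders}
\ord_{\Delta_S}f=-\max_{u\in\supp f}u(S),\qquad \ord_{\delta_I}f=\mult_{T_I}f.
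\end{equation}
The prime divisors of $T$ correspond to the $\delta_{\{i,j\}}$ and to the non-boundary prime divisors of $X$. So every class on $X$ is represented by a divisor
\begin{equation}\label{B}
B=\sum_Sh_S\Delta_S-\sum_{|I|\geq3}m_I\delta_I .
\end{equation}
With $P(h)=\{u\in L_{n,\R}\mid u(S)\leq h_S\text{ for all }S\}$, we get
\begin{equation}\label{sections}
H^0(X,B)=\{f\in\CC[L_n]\mid \supp f\subset P(h),\ \mult_{T_I}f\geq m_I\text{ for }|I|\geq3\}.
\end{equation}
Linear and numerical equivalence agree on $X$. A divisor is {\bf $\Q$-effective} if a positive multiple of it has a nonzero section.

\begin{Lemma}\label{dictionary}
Let $B=\sum h_S\Delta_S-E$, with $h_S\in\Q$ and $P(h)\neq\emptyset$. Then $B$ is $\Q$-effective if and only if $P(h)$ is effective, and $B$ is pseudoeffective if and only if $\mu(P(h))\geq1$.
\end{Lemma}

\begin{proof}
The first assertion is \eqref{sections}. If $\mu(P(h))\geq1$, then $B+\ep E$ is $\Q$-effective for all rational $\ep>0$, so $B$ is pseudoeffective. Conversely, suppose that $B$ is pseudoeffective. The divisor $\sum\Delta_S$ is big, since its sections include all $x_i/x_j$. So $B+\ep\sum\Delta_S$ is big, and $P(h+\ep)$ is effective. These polytopes shrink to $P(h)$, and \ref{usc} gives $\mu(P(h))\geq1$.
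\end{proof}

\section{Chen--Coskun divisors and conditions for extremality}\label{conditions}

Call $\z=(a_1,\dots,a_n)\in L_n$ {\bf admissible} if it is primitive and has at least three nonzero entries. By \cite[proof of 4.2]{Op}, the {\bf Chen--Coskun divisor} $\Lambda_\z$ is the closure of the locus in $M_{0,n+2}$ where $\prod(x-x_i)^{a_i}$ takes equal values at the last two markings. In our coordinates it is the proper transform of the subtorus $\{x^\z=1\}$. Thus $\Lambda_\z$ is irreducible and determines $\z$ up to sign.

Applying \eqref{orders} to $x^\z-1$ gives
\begin{equation}\label{class}
\Lambda_\z\sim\sum_S\max\{\z(S),0\}\,\Delta_S-\sum_{I\supset\{i\,\mid\, a_i\neq0\}}\delta_I .
\end{equation}
Since $u(N\sm S)=-u(S)$, the polytope of the right-hand side is
$$P_\z=\{u\in L_{n,\R}\mid u(S)\text{ lies between $0$ and $\z(S)$ for every }S\}.$$
A polynomial supported in $mP_\z$ involves only the $x_i$ with $a_i\neq0$, so it is invariant under each subtorus $T_I$ occurring in \eqref{class}. Hence \eqref{sections} reads
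\begin{equation}\label{CCsections}
H^0(X,m\Lambda_\z)=\{f\mid \supp f\subset mP_\z,\ \mult f\geq m\}.
\end{equation}

Define
$$W_\z=\{u\in\R^n\mid u(S)=0\text{ whenever }\z(S)=0\},$$
and call $r(\z)=\dim W_\z$ the {\bf rank} of $\z$. For $u\in W_\z$ put
$$\|u\|_\z=\max_{\z(S)>0}\frac{u(S)}{\z(S)}-\min_{\z(S)>0}\frac{u(S)}{\z(S)}.$$
This is a norm on $W_\z/\R\z$. Let
$$\lambda(\z)=\min\{\|u\|_\z\mid u\in W_\z\cap\Z^n,\ u\notin\Z\z\},$$
with $\lambda(\z)=\infty$ in rank one. The unit ball $Q_\z$ of the norm is the image of $P_\z$ under the projection $\rho\colon L_{n,\R}\to L_{n,\R}/\R\z$. We use the lattice $L_n/\Z\z$ in the target; it is the character lattice of $\{x^\z=1\}$.

\begin{Theorem}\label{main}
For admissible $\z$, each of the following conditions implies the next:
\begin{enumerate}
\item[i.] $\lambda(\z)>2(r(\z)-1)$.
\item[ii.] $\mu(Q_\z)<1$.
\item[iii.] $\Lambda_\z$ is extremal.
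\item[iv.] $\Lambda_\z$ is rigid.
\item[v.] $\lambda(\z)>2$ and $\mu(Q_\z)\leq2$.
\end{enumerate}
\end{Theorem}

Before giving the proof, we note what this says in low rank.

\begin{Corollary}\label{lowrank}
If $r(\z)=1$, then $\Lambda_\z$ is rigid and extremal. If $r(\z)=2$, then extremality and rigidity are each equivalent to $\lambda(\z)>2$.
\end{Corollary}

\begin{Example}
Suppose that $\z$ has $p\geq1$ entries equal to $1$ and $q\geq1$ entries equal to $-1$, and that all its entries lie in $[-p,q]$. Let $u\in W_\z$. The zero-sum pairs $\{1,-1\}$ force $u_i=ca_i$, with a single constant $c$, whenever $a_i=\pm1$. Every other entry is cancelled by some of the entries $\pm1$, so $u=c\z$. Hence $\Lambda_\z$ is extremal. This covers \cite[5.3]{Op} and shows that the rigid divisors of \cite[7.2]{Op} are extremal.

In the other direction, if no zero-sum set contains exactly one of two indices $i\neq j$, then $e_i-e_j\in W_\z$ has norm at most $2$, and $\Lambda_\z$ is not rigid.
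\end{Example}

\begin{proof}[Proof of \ref{main}]
(i) $\Rightarrow$ (ii). In rank one $Q_\z$ is a point and $\mu(Q_\z)=0$. In higher rank apply \ref{modp}.

(ii) $\Rightarrow$ (iii). By \ref{usc}, choose $U$ containing $Q_\z$ in its interior with $\mu(U)<1$. Consider the real divisors $B$ as in \eqref{B} whose coefficients are close to those in \eqref{class}. They satisfy $\rho(P(h))\subset U$ and $m_N>\mu(U)$, and their classes fill an open neighborhood $\mathcal U$ of $[\Lambda_\z]$ in $\Cl(X)_\R$.

Suppose that an effective $\Q$-divisor $G$, not containing $\Lambda_\z$, has class in $\mathcal U$. Then $mG=mB+\dv f$ for some such $B$ with rational coefficients, some $m\geq1$, and some $f\in H^0(X,mB)$. The restriction of $f$ to $\{x^\z=1\}$ is nonzero, is supported in $mU$, and has multiplicity at least $m\,m_N>m\,\mu(U)$. This is impossible.

So $[\Lambda_\z]$ lies outside the closed cone $K$ spanned by all other prime divisors. As $\Eff(X)$ contains no line, it equals $K+\R_{\geq0}[\Lambda_\z]$. Suppose that $[\Lambda_\z]$ is the sum of two classes $k_i+s_i[\Lambda_\z]$ with $k_i\in K$ and $s_i\geq0$. Then $(1-s_1-s_2)[\Lambda_\z]=k_1+k_2\in K$. This forces $s_1+s_2\geq1$, and then $k_1=k_2=0$. Thus $\Lambda_\z$ is extremal.

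(iii) $\Rightarrow$ (iv). Let $S_+=\{i\mid a_i>0\}$. For $u\in P_\z$ we have $u_i\leq a_i$ on $S_+$ and $u_i\geq a_i$ elsewhere. Therefore
\begin{equation}\label{apex}
u(S_+)<\z(S_+)\quad\text{for all }u\in P_\z\sm\{\z\}.
\end{equation}
If $h^0(m\Lambda_\z)\geq2$, some nonzero section omits the monomial $x^{m\z}$. By \eqref{orders} and \eqref{apex}, the class $m\Lambda_\z-\Delta_{S_+}$ is then effective. Since $\Delta_{S_+}$ is rigid, its class is not proportional to that of $\Lambda_\z$. So $\Lambda_\z$ is not extremal.

(iv) $\Rightarrow$ (v). Suppose first that $u\in W_\z\cap\Z^n$ satisfies $u\notin\Z\z$ and $\|u\|_\z\leq2$. Then $b=u/2+c\z\in P_\z$ for some rational $c$. As $P_\z$ is symmetric about $\z/2$, it contains the parallelogram $\Pi$ with vertices $0,b,\z,\z-b$. This has area $1/2$ with respect to the lattice $\Z u\oplus\Z\z$. Choose an even $m$ with $mc\in\Z$. By Pick's formula, $m\Pi$ contains at least $m^2/2+3$ points of this lattice. The polynomials supported on these points, with coefficients symmetric about $m\z/2$, form a space of dimension at least $m^2/4+2$. For them it suffices to test \eqref{moments} on polynomials $p$ in two variables which are even about $m\z/2$. So $\mult f\geq m$ imposes at most
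$$1+3+\dots+(m-1)=m^2/4$$
conditions, and $h^0(m\Lambda_\z)\geq2$ by \eqref{CCsections}.

Suppose next that $\mu(Q_\z)>2$. Taking a power if necessary, we find $g\neq0$ with support $A\subset mQ_\z$ and $k=\mult g\geq2m+4$. Let $V_j$ be the space of functions on $A$ given by polynomials of degree at most $j$. By \eqref{moments}, $V_j$ and $V_{k-1-j}$ are orthogonal for the nondegenerate form $\sum_{v\in A}g_v\,p(v)q(v)$. Hence $\sum_{j<k}\dim V_j\leq k|A|/2$. Identify the lattice points above $A$ with $A\times\Z$, using a splitting of $\rho$. The left-hand side is then the dimension of the space of functions on them given by polynomials of degree less than $k$. On the other hand, $kP_\z\supset mP_\z+(k-m)[0,\z]$ has at least $k-m$ lattice points above each point of $A$. By \eqref{moments} and \eqref{CCsections}, $h^0(k\Lambda_\z)\geq(k/2-m)|A|\geq2$.
\end{proof}

\section{Counting counterexamples to the Castravet--Tevelev conjecture}\label{counterex}

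\begin{Theorem}\label{count}
If $\Lambda_\z\subset\M_{0,n+2}$ is rigid, then $|a_i|\leq n^{n/2}$ for all $i$. The number of extremal Chen--Coskun divisors on $\M_{0,n+2}$ is $2^{n^2+O(n\log n)}$, and so is the number of rigid ones.
\end{Theorem}

\begin{Theorem}\label{threshold}
Let $H\geq1$ be an integer, and choose $\z$ uniformly from $\Omega=L_n\cap[-H,H]^n$. With probability $1-O(n^{-1/2})$, uniformly in $H$, the tuple $\z$ is admissible and the following hold:
\begin{enumerate}
\item[i.] If $H\leq2^n/n^5$, then $r(\z)=1$, so $\Lambda_\z$ is rigid and extremal.
\item[ii.] If $H\geq n2^n$, then $\Lambda_\z$ is neither rigid nor extremal.
\end{enumerate}
\end{Theorem}

\begin{Corollary}
All but $2^{O(n)}$ of the extremal Chen--Coskun divisors on $\M_{0,n+2}$ are counterexamples to \ref{conj}.
\end{Corollary}

\begin{proof}
We use Opie's degree comparison \cite[4.2 and \S5]{Op}. The polynomial in the $n+2$ markings which specifies $\Lambda_\z$ has degree $\sum|a_i|-1$. For a hypertree divisor or a pull-back of one, this degree is at most $n-1$. A rigid divisor shares its ray with no other prime divisor, so an extremal $\Lambda_\z$ is a counterexample once $\sum|a_i|>n$. Only $2^{O(n)}$ tuples fail this inequality.
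\end{proof}

The exponent $n^2$ is familiar from the enumeration of threshold functions \cite{Zu}. The Fourier and second moment method used below is standard for random number partitioning \cite{BCP}, and the grouping by logarithmic size goes back to \cite{HL}.

\begin{proof}[Proof of \ref{threshold}]
We may assume that $n$ is large. Put $d=n-1$. Take $a_1,\dots,a_d$ independent and uniform in $\{-H,\dots,H\}$, and set $a_n=-\sum_{i\leq d}a_i$. Conditioning on $|a_n|\leq H$ gives the uniform law on $\Omega$. The law of $a_n$ is symmetric and unimodal, and by Chebyshev's inequality $|a_n|\leq2H\sqrt n$ with probability at least $3/4$. Hence
\begin{equation}\label{cond}
\Pr(\z\in\Omega)\geq\frac{3}{8\sqrt n}.
\end{equation}
We may therefore discard events of probability $O(1/n)$ in the independent model.

Write $|\cdot|$ for the Euclidean norm. By Hoeffding's inequality, $|\z|^2\geq nH^2/4$ outside an event of exponentially small probability. A prime $p\leq H$ divides all entries with probability at most $(3/(2p))^d$, and the sum over $p$ is also exponentially small. After discarding these events, every $\z\in\Omega$ is admissible.

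For (ii), the probability that $\z(S)=0$ for some nonempty $S\subset\{1,\dots,d\}$ is at most $2^d/(2H+1)\leq1/(4n)$. Otherwise $e_1-e_2\in W_\z$, so $\lambda(\z)\leq2$ and \ref{main} applies.

For (i), let $\sigma_S\in\{\pm1\}^n$ be the column vector which equals $1$ exactly on $S$. Then $u\cdot\sigma_S=2u(S)$ whenever $u(N)=0$. Put
$$G(\theta)=2^{-n}\sum_{S\subset N}e^{2\pi i\theta\z(S)}\sigma_S\sigma_S^T,\qquad
G=\int_{-1/2}^{1/2}G(\theta)\,d\theta=2^{-n}\sum_{\z(S)=0}\sigma_S\sigma_S^T.$$
If $r(\z)\geq2$, a unit vector $u\in W_\z$ orthogonal to $\z$ has $u^TGu=0$. Write $G=G_0+G_1$, where $G_0$ is the integral over $|\theta|\leq1/(3H)$ and $G_1$ is the integral over the remaining set $J$. It suffices to prove

\begin{Claim}
If $\z\in\Omega$ and $|\z|^2\geq nH^2/4$, then $u^TG_0u\geq1/(\pi H\sqrt n)$ for every unit vector $u$ orthogonal to $\z$. In the independent model, the operator norm of $G_1$ is less than $1/(\pi H\sqrt n)$ with probability $1-O(1/n)$.
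\end{Claim}

For $|\theta|\leq1/(3H)$, let $\Phi=\prod_j\cos(\pi\theta a_j)$ and $\tau_j=\tan(\pi\theta a_j)$. Averaging over the signs gives $G(\theta)_{jj}=\Phi$, and $G(\theta)_{jk}=-\Phi\tau_j\tau_k$ for $j\neq k$. Thus $u^TG(\theta)u\geq\Phi\,(1-(u\cdot\tau)^2)$. For $|x|\leq\pi/3$ we have $e^{-x^2}\leq\cos x\leq e^{-x^2/2}$ and $|\tan x-x|\leq|x|^3$. With $s=\pi\theta|\z|$, it follows that
$$e^{-s^2}\leq\Phi\leq e^{-s^2/2},\qquad |u\cdot\tau|\leq|\tau-\pi\theta\z|\leq|\pi\theta|^3H^2|\z|\leq4|s|^3/n.$$
The variable $s$ runs over $[-s_0,s_0]$ with $s_0\geq\pi\sqrt n/6$. Hence
$$u^TG_0u\geq\frac1{\pi|\z|}\int_{-s_0}^{s_0}\Big(e^{-s^2}-\frac{16}{n^2}s^6e^{-s^2/2}\Big)ds=\frac{\sqrt\pi-o(1)}{\pi|\z|}\geq\frac1{\pi H\sqrt n}.$$

We turn to $G_1$. The real number $X_S=\int_Je^{2\pi i\theta\z(S)}d\theta$ and the matrix $\sigma_S\sigma_S^T$ are unchanged when $S$ is replaced by its complement. So
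$$G_1=2^{-d}\sum_{S\subset\{1,\dots,d\}}X_S\,\sigma_S\sigma_S^T.$$
Let $\chi(\theta)=|\mathbb E\,e^{2\pi i\theta a_1}|$. Then $\chi(\theta)\leq\min\{1,1/(4H|\theta|)\}$ for $|\theta|\leq1/2$. In particular $\chi\leq3/4$ on $J$, and $\kappa=\int_{-1/2}^{1/2}\chi=O(n/H)$. Put $x=\chi(\theta)$, $y=\chi(\theta')$ and $z=\chi(\theta+\theta')$. By independence, every entry of $G_1$ has second moment at most
$$4^{-d}\sum_{S,S'}|\mathbb E\,X_SX_{S'}|\leq4^{-d}\iint_{J\times J}(1+x+y+z)^d\,d\theta\,d\theta'.$$
Separate the monomials involving at most one of $x,y,z$ from the others. Since $1+x+y+z\leq7/2$ on $J\times J$, this gives
$$(1+x+y+z)^d\leq1+2^d(x+y+z)+d^2(7/2)^d(xy+yz+zx).$$
So the second moment is at most
$$4^{-d}+3\cdot2^{-d}\kappa+3d^2(7/8)^d\kappa^2=O(n^{-4}H^{-2}),$$
where we used $H\leq2^n/n^5$. Summing over the $n^2$ entries and applying Markov's inequality proves the claim.
\end{proof}

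\begin{proof}[Proof of \ref{count}]
Take $H=\lfloor2^n/n^5\rfloor$. By \eqref{cond} and \ref{threshold}, at least $2^{n^2-O(n\log n)}$ of the $\Lambda_\z$ are extremal.

Now let $\Lambda_\z$ be rigid and $r=r(\z)$. Choose zero-sum sets $S_{r+1},\dots,S_{n-1}$ whose equations cut out $W_\z$ in $L_{n,\R}$. The forms $\ell_S(u)=u(S)/\z(S)$, for $\z(S)>0$, span the dual of $W_\z$. Choose $S_1,\dots,S_r$ among these sets so that $|\det(\ell_{S_1},\dots,\ell_{S_r})|$ is maximal. By Cramer's rule, every $\ell_S$ is a combination of the $\ell_{S_j}$ with coefficients in $[-1,1]$. We deduce that
\begin{equation}\label{gap}
\sum_{j=1}^r\frac{|u(S_j)|}{\z(S_j)}\geq1\quad\text{for every nonzero }u\in W_\z\cap\Z^n.
\end{equation}
Indeed, otherwise all $|\ell_S(u)|<1$. Then $u\notin\Z\z$ and $\|u\|_\z<2$, contrary to \ref{main}.

Use any $n-1$ of the entries as coordinates on $L_n$, and let $Z$ be the matrix of $u\mapsto(u(S_1),\dots,u(S_{n-1}))$. It is nonsingular, with entries in $\{0,\pm1\}$. Applying \eqref{gap} to the first $r$ columns of its adjugate gives $0\leq\z(S_j)\leq|\det Z|$ for all $j$. By Hadamard's inequality, $|\det Z|\leq n^{n/2}$ and each cofactor has absolute value at most $(n-2)^{(n-2)/2}$. Cramer's rule now gives
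$$|a_i|\leq(n-1)(n-2)^{(n-2)/2}\leq n^{n/2}.$$

Finally, record the sets $S_j$ together with the integers $k_j=\lfloor\log_{1+1/n}\z(S_j)\rfloor$ for $j\leq r$ and $k_j=-1$ for $j>r$. If $\z'$ has the same record, then $u=\z'-\z$ lies in $W_\z$ and $|u(S_j)|<\z(S_j)/n$ for $j\leq r$. So $\z'=\z$ by \eqref{gap}. Each $k_j$ takes $O(n^2\log n)$ values. Hence there are at most $(2^n\cdot O(n^2\log n))^{n-1}=2^{n^2+O(n\log n)}$ records.
\end{proof}

\begin{Remark}
The exponent in $n^{n/2}$ is asymptotically sharp. By \cite{AV}, there is an invertible $0/1$ matrix $A$ of size $n-2$ such that some column $A^{-1}e_j$ has an entry of absolute value $n^{(1/2+o(1))n}$. Extend $(A^{-1}e_j,-1)$ by one entry so that the sum is zero, and let $\z$ be its primitive integer multiple. The rows of $(A\mid e_j)$ give $n-2$ independent zero-sum sets omitting the last index. So $r(\z)=1$ and $\Lambda_\z$ is extremal.
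\end{Remark}

\section{Cones of the resonance arrangement}\label{cones}

The hyperplanes $u(S)=0$ in $L_{n,\R}$ form the resonance arrangement. The closed cone of this arrangement which has $\z$ in its relative interior is
$$C_\z=\{u\in W_\z\mid u(S)\geq0\text{ whenever }\z(S)>0\},$$
and $P_\z=C_\z\cap(\z-C_\z)$. K\"uhne \cite{Ku} proved that every rational arrangement is a minor of a resonance arrangement. In passing to a minor one may delete hyperplanes. For our purpose none may be deleted, and the lattice must be preserved as well.

\begin{Theorem}\label{realize}
Let $L$ be a lattice of rank at least two, and let $C\subset L_\R$ be a rational polyhedral cone with nonempty interior which contains no line. There is an embedding $\phi\colon L\to L_n$, for some $n$, with the following property. For every primitive $b\in L$ in the interior of $C$, the tuple $\z=\phi(b)$ is admissible with no zero entries, and
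$$\phi(L)=W_\z\cap\Z^n,\qquad\phi(C)=C_\z.$$
\end{Theorem}

We first fix some terminology. A linear form is {\bf definite} if it is non-negative on $C$ or non-positive on $C$. A subset $Y$ of an abelian group is {\bf derived} from $Y_0\subset Y$ if each of its elements can be reached from $Y_0$, within $Y$, by finitely many steps $(y,y')\mapsto-y-y'$, where $y=y'$ is allowed. Such steps produce $-2y$ and $y+y'-y''$. Consequently the elements which can be reached from $Y_0$ are exactly the integer combinations of $Y_0$ with coefficient sum $\equiv1\pmod3$.

The proof builds a derived set of linear forms in which all sums of three elements are definite. It then arranges that only sums of three elements matter, by the device used for the $3$-partition problem \cite{GJ}.

\begin{proof}[Proof of \ref{realize}]
Choose a basis $t,v_1,\dots,v_d$ of the dual lattice $L^*$ with $t>0$ on $C\sm\{0\}$. Let $\psi_j=q_jt+\ell_j\cdot v\geq0$ be the facet inequalities of $C$, with $q_j\in\Z$ and $\ell_j\in\Z^d$.

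\emph{Step 1: sums of three forms.} Choose a finite set $A\subset\Z\times\Z^d$, derived from the standard basis, which contains $-2$ times each basis vector and contains a vector $(c_0,\ell_j)$ for each $j$. Let $p_j$ be the least $c_0$ with $(c_0,\ell_j)\in A$. Let $A^+$ be the set of sums of one, two or three elements of $A$; throughout, repetitions are allowed. Fix $B$ so that $(c_0+e)t+3c\cdot v$ is definite whenever $(c_0,c)\in A^+$ and $|e|>B$.

For $z\in(1+3\Z)^d$, put
$$y(c_0,c)=(c_0+c\cdot z)\,t+3c\cdot v,\qquad k_j=3q_j-p_j-\ell_j\cdot z,$$
$$F=\{k\in\Z\mid\ |k+c\cdot z|\leq B\text{ for some }(c_0,c)\in A^+\text{ with }c\neq0\}.$$
Then $F$ is finite, $k_j\equiv-1\pmod3$, and $y(p_j,\ell_j)+k_jt=3\psi_j$. Let $R=\{(-2)^i\mid i\geq0\}$. We choose $z$ so that
\begin{enumerate}
\item[(a)] $F$ is disjoint from $\{0\}\cup R\cup(R+R)$;
\item[(b)] $|k_j+c\cdot z|>B$ whenever $(c_0,c)\in A^+$ and $c\neq\ell_j$.
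\end{enumerate}
This is possible because we are asking finitely many nonconstant affine functions of $z$ to avoid sets with $O(\log^2x)$ elements in $[-x,x]$.

\begin{Claim}\label{ruler}
There is a set of integers $K\supset R$, derived from $\{1\}$ and with $K\sm R$ finite, such that $K\cap F=\emptyset$, every $k_j$ lies in $K+K$, and every element of $(K+K)\cap F$ is one of the $k_j$.
\end{Claim}

Granting this, let $Y=y(A)\cup Kt$. This set lies in $t+3L^*$ and is derived from the $d+1$ forms $t$ and $y_i=z_it+3v_i$. Each $3\psi_j$ is a sum of three elements of $Y$.

Moreover, every sum of three elements of $Y$ is definite. Such a sum is either a multiple of $t$, or equals $y(c_0,c)+kt$ with $(c_0,c)\in A^+$, $c\neq0$, and $k$ a sum of at most two elements of $K$. By the choice of $B$ we may assume $|k+c\cdot z|\leq B$, so $k\in F$. By (a) and \ref{ruler}, $k$ is a sum of exactly two elements of $K$ and equals some $k_j$. Thus $(c_0,c)\in A$, and $c=\ell_j$ by (b). The sum is then $3\psi_j+(c_0-p_j)t$, which is non-negative on $C$.

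\emph{Step 2: the embedding.} Take a large even $J$, delete from $Y$ the forms $(-2)^it$ with $i>J$, and put $s=2^{J+1}t$. The set $Y$ is now finite and keeps the properties above. It contains $s/2$, and all its elements satisfy $-s/4\leq y\leq s/2$ on $C$. Since $2^{J+1}\equiv-1\pmod3$, the forms $\xi_y=(s+y)/3$ lie in $L^*$, and
\begin{equation}\label{quarter}
s/4\leq\xi_y\leq s/2\quad\text{on }C.
\end{equation}
Let $\phi_1,\dots,\phi_n$ consist of three copies of each $\xi_y$, the form $-s$, and a last form making the total zero. They generate $L^*$, because $\xi_t-\xi_{-2t}=t$ and $\xi_{y_i}-\xi_t\in v_i+\Z t$. So $\phi=(\phi_1,\dots,\phi_n)$ embeds $L$ as a saturated sublattice of $L_n$. Hence $\z=\phi(b)$ is primitive, and by \eqref{quarter} it has no zero entries.

Every subset sum of the $\phi_i$ is definite. By passing to complements we may omit $\phi_n$, and the assertion is clear if $-s$ is omitted too. By \eqref{quarter}, $-s$ plus at most two of the $\xi_y$ is non-positive on $C$, and $-s$ plus at least four is non-negative. The remaining sums are
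$$\xi_y+\xi_{y'}+\xi_{y''}-s=(y+y'+y'')/3.$$
By Step 1 these are definite and include every $\psi_j$. As $b$ is interior, $\z(S)=0$ holds exactly when $\sum_{i\in S}\phi_i=0$. So $\phi(L_\R)\subset W_\z$ and $\phi^{-1}(C_\z)=C$.

It remains to see that $\dim W_\z\leq d+1$. Let $u\in W_\z$, and write $-\bar s$ for its entry in the position of $-s$. Every $y\in Y$ occurs once or twice in some relation $y+y'+y''=0$. Varying the copies of $\xi_y$ used in the corresponding zero-sum set shows that $u$ has the same entry at all three copies. Write this entry as $(\bar s+\bar y)/3$. Each relation $y+y'+y''=0$ gives $\bar y+\bar y'+\bar y''=0$. So all $\bar y$ are determined by $\bar t,\bar y_1,\dots,\bar y_d$. The relation $2\xi_{s/2}-s=0$ gives $\bar s=2^{J+1}\bar t$, and $u(N)=0$ determines the last entry. This proves the theorem, given \ref{ruler}.

\emph{Step 3: proof of \ref{ruler}.} Take $\alpha,\beta,\gamma\in R$ and put $w=\alpha-\beta$. Form $K$ by adjoining to $R$, in this order:
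\begin{itemize}
\item $-\alpha-1$ and $-\alpha+2$, and then, using $\beta$, the numbers $w+1$ and $w-2$;
\item a finite set containing every $w-k_j$, derived from $\{w+1,w-2\}$ by steps which do not depend on $w$ (this is possible as $k_j\equiv-1\bmod3$);
\item the numbers $-w-\gamma+k_j$;
\item $-\alpha-\gamma$, and then, using $\beta$, the number $w+\gamma$.
\end{itemize}
Then $K$ is derived from $\{1\}$, and $k_j=(-w-\gamma+k_j)+(w+\gamma)$.

Let $|\alpha|$, $|\beta/\alpha|$ and $|\gamma/\beta|$ tend to infinity. Each new element is a fixed constant plus one of the leading parts
$$-\alpha,\qquad c(\alpha-\beta),\qquad-\alpha+\beta-\gamma,\qquad-\alpha-\gamma,\qquad\alpha-\beta+\gamma,$$
where $c\equiv1\pmod3$ takes finitely many values. So the new elements eventually avoid $F$. So does a sum of two of them, unless the leading parts cancel. Only the third and fifth cancel, and then the sum is some $k_j$.

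Consider finally a new element plus some $\nu\in R$. If the leading part is $-\alpha$, then either $|\nu-\alpha|\geq|\alpha|/2$, or $\nu=\alpha$. In the latter case the sum is $-1$ or $2$, which lies in $R+R$ and so not in $F$. For any other leading part $\omega$, the integer $\omega/\alpha$ tends to infinity in absolute value and has bounded $2$-adic valuation. If $|\nu|\leq|\omega|/2$, then $|\omega+\nu|\geq|\omega|/2$. Otherwise $\nu/\alpha$ is a large power of $-2$, so $(\omega+\nu)/\alpha$ is a nonzero integer and $|\omega+\nu|\geq|\alpha|$. These bounds are uniform in $\nu$. Together with (a), they prove the claim.
\end{proof}

\section{Universality and a rigid non-extremal example}\label{rex}

We apply \ref{realize} to cones for which $P_\z$ is a bipyramid. In this case extremality and rigidity can both be characterized exactly.

\begin{Proposition}\label{bipyramid}
Let $L'$ be a nonzero lattice and let $Q=-Q\subset L'_\R$ be a rational polytope with nonempty interior. There is an admissible $\z$, with $Q_\z\simeq Q$ under an isomorphism $(W_\z\cap\Z^n)/\Z\z\simeq L'$, such that:
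\begin{enumerate}
\item[i.] $\Lambda_\z$ is extremal if and only if $\mu(Q)<1$.
\item[ii.] $\Lambda_\z$ is rigid if and only if $Q$ is not effective.
\end{enumerate}
\end{Proposition}

\begin{proof}
Apply \ref{realize} to $L=\Z\oplus L'$, $C=\{(c,v)\mid c\geq0,\ v\in2cQ\}$ and $b=(1,0)$, and identify $L$ with its image. Then $P_\z$ is the convex hull of $0$, $\z$ and $\z/2+Q$. Hence $Q_\z\simeq Q$.

If $\mu(Q)<1$, then $\Lambda_\z$ is extremal by \ref{main}. If $Q$ is not effective, then by \eqref{CCsections} every section of $m\Lambda_\z$ with $m\geq1$ restricts to zero on $\{x^\z=1\}$. So $h^0(m\Lambda_\z)=h^0((m-1)\Lambda_\z)$, and $\Lambda_\z$ is rigid.

For the converses, \eqref{apex} gives a rational $\eta>0$ with $u(S_+)\leq\z(S_+)-\eta$ on $\z/2+Q$. Since $\z$ has no zero entries, \eqref{class} shows that $\Lambda_\z-\eta\Delta_{S_+}$ has the form considered in \ref{dictionary}, with a polytope containing $\z/2+Q$. If $\mu(Q)\geq1$, this class is pseudoeffective, so $\Lambda_\z$ is not extremal. If $Q$ is effective, this class is $\Q$-effective, so $\Lambda_\z$ is not rigid.
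\end{proof}

\begin{Corollary}
The two bounds on $\lambda(\z)$ in \ref{main} are optimal in every rank $r\geq2$. There is a non-rigid $\Lambda_\z$ of rank $r$ with $\lambda(\z)=2(r-1)$. For every rational $\lambda>2$ there is an extremal $\Lambda_\z$ of rank $r$ with $\lambda(\z)=\lambda$.
\end{Corollary}

\begin{proof}
For the first, take $Q=\frac1{2(r-1)}[-1,1]^{r-1}$. It is effective because of $\prod_i(y_i-2+y_i^{-1})$. For the second, take $Q=[-1/\lambda,1/\lambda]\times[-\ep,\ep]^{r-2}$ with $\ep$ small. The multiplicity of a polynomial is at most its degree, so $\mu(Q)\leq2/\lambda+2(r-2)\ep<1$.
\end{proof}

\begin{Theorem}\label{universal}
From any divisor $D$ on $\M_{0,d}$, $d\geq4$, one can construct an admissible tuple $\z$ such that:
\begin{enumerate}
\item[i.] $\Lambda_\z$ is extremal if and only if $D$ is not pseudoeffective.
\item[ii.] $\Lambda_\z$ is rigid if and only if $D$ is not $\Q$-effective.
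\end{enumerate}
\end{Theorem}

\begin{proof}
Write the class of $D$ as an integer combination of boundary divisors, and let $c_I=c_{I^c}$ be the coefficient of $\delta_I$. Put $c_I=0$ if $|I|$ is $1$ or $d-1$. We use the notation of \ref{basics} on $\M_{0,d+2}$. If $\pi\colon\M_{0,d+2}\to\M_{0,d}$ forgets $0$ and $\infty$, then
$$\pi^*D\sim\sum_Sc_S\Delta_S+\sum_{2\leq|I|<d}c_I\delta_I.$$
Fix an integer $k>\max|c_I|$, and set
$$\kappa=kd(d-1),\qquad h_S=\frac{k|S|(d-|S|)+c_S}{\kappa},\qquad B=\sum_Sh_S\Delta_S-E.$$
Since $h_S=h_{S^c}>0$, the polytope $Q=P(h)$ is symmetric with nonempty interior. Let $\z$ be given by \ref{bipyramid}. By \ref{dictionary}, it suffices to show that $B$ is pseudoeffective, or $\Q$-effective, exactly when $D$ is.

By \eqref{orders}, the function $\prod_{i\neq j}(1-x_i/x_j)$ has divisor
$$\sum_{2\leq|I|\leq d}|I|(|I|-1)\,\delta_I-\sum_S|S|(d-|S|)\,\Delta_S.$$
Adding $k$ times this to $\kappa B$, we find
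\begin{equation}\label{pullback}
\kappa B\sim\pi^*D+\sum_{2\leq|I|<d}\big(k|I|(|I|-1)-c_I\big)\delta_I.
\end{equation}
The coefficients in the sum are positive, so each of the two properties passes from $D$ to $B$.

For the converse, consider the morphism $\M_{0,d+2}\to\M_{0,d+1}$ forgetting $0$. For $2\leq|I|<d$, the boundary divisor of the target indexed by $I$ pulls back to $\delta_I+\delta_{I\cup\{0\}}$. The fiber over a general point of it has two components. Let $F_I$ be the one contained in $\delta_I$. These curves cover a dense subset of $\delta_I$. They satisfy $F_I\cdot\delta_I=-1$, and have degree zero on $\pi^*D$ and on the other $\delta_{I'}$ in \eqref{pullback}. So the linear map
$$G\longmapsto G+\sum_{2\leq|I|<d}(G\cdot F_I)\,\delta_I$$
kills these $\delta_I$, takes every other prime divisor to an effective divisor, and takes the class of $\kappa B$ to that of $\pi^*D$. Next, for $A$ very ample, the linear map $G\mapsto\pi_*(G\cdot A^2)$ preserves effective classes and takes $\pi^*D$ to a positive multiple of $D$. Hence each property passes from $B$ to $D$.
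\end{proof}

This lets us settle the question raised in \cite[7.4]{Op}.

\begin{Corollary}\label{rigidnonextremal}
For some $n$ there is a Chen--Coskun divisor on $\M_{0,n+2}$ which is rigid but does not span an extremal ray of $\Eff(\M_{0,n+2})$.
\end{Corollary}

\begin{proof}
Let $\Theta$ be one third of the triangle with vertices $(-1/5,0)$, $(-1/5+9/7,0)$ and $(3,7)$. It has area $1/2$. Gonz\'alez-Anaya, Gonz\'alez and Karu \cite[Theorem 1.1]{GGK} prove that, on the blow-up of the toric surface of $\Theta$ at the identity, every irreducible curve other than the exceptional curve $E_0$ has positive self-intersection.

Let $H_0$ be the class given by $\Theta$, so that $H_0^2=1$. A nonzero $f$ supported in $m\Theta$ with $\mult f\geq m$ would have an irreducible factor whose proper transform has class $pH_0-qE_0$ with $0<p\leq q$. Its self-intersection would be at most zero. So $\Theta$ is not effective. On the other hand, $m\Theta$ contains $m^2/2+O(m)$ lattice points, and multiplicity $k$ imposes $k(k+1)/2$ conditions. So $\mu(\Theta)\geq1$.

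We transfer this example to a moduli space, in the spirit of \cite{CT2} and \cite{CLTU}. Let $\iota\colon\Z^2\to L_{4l}$ send $(x,y)$ to the tuple with $l$ copies of each of $x,-x,y,-y$, and put $h_S=\max_{u\in\iota(\Theta)}u(S)$. Pairs of opposite coordinates and their complements have $h_S=0$, which forces $P(h)\subset\iota(\R^2)$. For large $l$, every edge of $\Theta$ has an outer normal among the subset sums, so $P(h)=\iota(\Theta)$. By \ref{dictionary}, the divisor $\sum h_S\Delta_S-E$ on $\M_{0,4l+2}$ is pseudoeffective and not $\Q$-effective. Apply \ref{universal} to an integral multiple of it.
\end{proof}

\begin{Remark}
The construction in \ref{cones} needs a very large number of markings. We do not know the least $n$ for which \ref{rigidnonextremal} holds, nor the least $n$ for which some tuple of rank greater than one gives an extremal divisor.
\end{Remark}

\end{document}
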